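\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remarks} }{\end{trivlist}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title{An elliptic Hitchin--Sawon formula for hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Our main result is a formula for the square root of the Witten genus of an irreducible compact hyperk\"ahler manifold $M^{4k}$:
\begin{equation}
\sqrt W\,[M]=k!\,\vol M\;[t^k]\exp\Big(\sum_{j=1}^k r_j\,D^{j-1}E_2\,\frac{t^j}{j!}\Big).
\label{main}
\end{equation}
Here $E_2=1-24q-72q^2-\dots$ is the Eisenstein series, $D=q\,d/dq$, and $[t^k]$ extracts the coefficient of $t^k$. In terms of the Chern roots $x_i$ of the holomorphic tangent bundle $T$,
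$$\sqrt W=\prod_{i=1}^{2k}\left(\frac{x_i/2}{\sinh x_i/2}\prod_{m\ge1}\frac{(1-q^m)^2}{(1-q^me^{x_i})(1-q^me^{-x_i})}\right)^{1/2}.$$
The numbers $r_j$ are curvature integrals which involve only $c_2$ and a K\"ahler form $\omega$ of the metric. They are defined by the following equality modulo $t^{k+1}$:
\begin{equation}
\exp\Big(12\sum_{j=1}^k \frac{r_j}{j}\,t^j\Big)=\sum_{j=0}^k\frac{(k-j)!\;t^j}{k!\,j!\,\vol M}\int_M\Big(\frac{c_2}{2}\Big)^j\frac{\omega^{2k-2j}}{(2k-2j)!}.
\label{rj}
\end{equation}
The $L^2$ norm of the curvature satisfies $\Vert R\Vert^2=8\pi^2\int_M c_2\,\omega^{2k-2}/(2k-2)!$ (see \cite[Section 3]{HS}), so $r_1=\Vert R\Vert^2/(192\pi^2k\vol M)$. The constant term in $q$ of (\ref{main}) is therefore the theorem of Hitchin and Sawon \cite{HS}:
$$\sqrt{\hat A}\,[M]=\frac{1}{(192\pi^2k)^k}\frac{\Vert R\Vert^{2k}}{(\vol M)^{k-1}}.$$
The full series evaluates $d_k$ linearly independent characteristic numbers in place of this single one, where $d_k$ is the integer nearest to $(k+3)^2/12$.

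We also show that the formula cannot be extended to any further characteristic number. Its right hand side is a combination of the Rozansky--Witten invariants \cite{RW} of disjoint unions of necklace graphs, which are the invariants obtained by contracting copies of $c_2$ with the symplectic form. Written in this way it holds for reducible manifolds too. Theorem \ref{converse} says that a characteristic number has such an expression, valid on all compact hyperk\"ahler $4k$-manifolds, {\it if and only if} it is a linear combination of the coefficients of $\sqrt W$. Finally, since $d_k>k$ for $k\ge6$, eliminating the $r_j$ gives polynomial relations between the Chern numbers of irreducible manifolds. We write down the first of these, in real dimension 24.

The proof in \cite{HS} rests on the Wheeling Theorem \cite{BLT}, and so do its closest successors. Nieper-Wi{\ss}kirchen \cite{N1} evaluated $\int_M\sqrt{\hat A}\,e^\alpha$ for $\alpha\in H^2(M)$. Jiang \cite{J} showed that contraction with the Poisson bivector acts on $\sqrt{\hat A}$ as multiplication by a class in $H^2(M,{\cal O})$, and deduced that $\sqrt{\hat A}\,[M]<1$ for $k>1$. These two identities are the case $q=0$ of Theorems \ref{formula} and \ref{heat} below. Sawon \cite{S1,S2} expressed the necklace invariants as rational functions of Chern numbers, and for $k\le3$ as linear ones. Roberts \cite{Rob} expressed the hope that there would be further identities like that of \cite{HS}, and Oberdieck, Song and Voisin \cite{OSV} asked for constraints on the cobordism classes of irreducible hyperk\"ahler manifolds.

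We do not use the Wheeling Theorem. Instead we follow Kapranov \cite{Kap} in treating the curvature as a Lie bracket, and prove directly that $\sqrt W$ satisfies a heat equation. The model is Macdonald's identity for $\eta^{\dim\mathfrak g}$ \cite{Mac} and its relation to the heat equation \cite{Feg}. In this analogy the Hitchin--Sawon formula corresponds to the strange formula of Freudenthal and de Vries, which gives the leading exponent in Macdonald's identity.

\section{Curvature and the Jacobi identity}
Let $M^{4k}$ be a hyperk\"ahler manifold, not necessarily compact or irreducible, with K\"ahler forms $\omega_1,\omega_2,\omega_3$. We use the complex structure belonging to $\omega_1$ and the holomorphic symplectic form $\sigma=(\omega_2+i\omega_3)/2$, and we take $\omega=\omega_2=\sigma+\bar\sigma$.

Let $e_a$ be a local holomorphic frame of $T$, let $\psi^a$ be the dual coframe, and define a second frame $e^a$ by $\sigma(e_a,e^b)=\delta_a^b$. Repeated indices are summed. If $X^\dagger$ denotes the adjoint of an endomorphism $X$ with respect to $\sigma$, then
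\begin{equation}
e_a\otimes e^a=-e^a\otimes e_a,\qquad Xe_a\otimes e^a=e_a\otimes X^\dagger e^a,\qquad \tr X=\sigma(Xe_a,e^a).
\label{rules}
\end{equation}
Our tensors have differential forms as coefficients, and these are multiplied in the order written.

Let $F\in\Omega^{1,1}(\End T)$ be $i/2\pi$ times the curvature, so that $F^\dagger=-F$ and $\tr e^F$ represents $\ch T$. Put
$$\Gamma_u=\iota_uF,\qquad \Phi(u,v,w)=\sigma(\Gamma_uv,w).$$
Then $\Phi\in\Omega^{0,1}(Sym^3T^*)$ and $\bar\partial\Phi=0$. We write $\sim$ for equality of Dolbeault classes, with $u,v,w,r$ standing for free tensor slots. A relation $\sim$ is preserved if we multiply it by a $\bar\partial$-closed tensor or apply a holomorphic bundle map, such as a contraction. The tensor
$$C(u,v\,|\,w,r)=\Phi(u,v,e_a)\Phi(w,r,e^a)=\sigma(\Gamma_u\Gamma_wr,v)$$
is unchanged when the two pairs are interchanged. It satisfies the Jacobi identity, or IHX relation (\cite{Kap}, \cite[Section 2]{HS}):
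\begin{equation}
C(u,v\,|\,w,r)+C(u,w\,|\,v,r)+C(u,r\,|\,v,w)\sim0.
\label{jac}
\end{equation}

Now define
$$B=\tfrac12\,\Gamma_{e^a}\Gamma_{e_a}\in\Omega^{0,2}(\End T).$$
Graphically, $F$ attaches a free leg to an edge and $B$ inserts a bubble into it. Both $\tr(\Gamma_u\Gamma_v)$ and $2\sigma(Bv,u)$ are equal to $C(u,e^a\,|\,v,e_a)$, so
\begin{equation}
\tr(\Gamma_u\Gamma_v)=2\sigma(Bv,u).
\label{kill}
\end{equation}
The left hand side is skew in $u,v$, and hence $B^\dagger=B$. The rules for moving legs and bubbles past a vertex are familiar in graph homology (see \cite{V}). In our notation they read as follows.

\begin{prp}\label{slide}
We have
\begin{gather*}
\Phi(Fu,v,w)+\Phi(u,Fv,w)+\Phi(u,v,Fw)\sim0,\\
\Phi(u,Bv,w)\sim\Phi(u,v,Bw),\qquad B\Gamma_u\sim\Gamma_uB,\qquad BF\sim FB.
\end{gather*}
\end{prp}
\begin{proof}
Since $F=\psi^b\Gamma_{e_b}$ and $\Gamma_{e_b}u=\Phi(e_b,u,e^a)e_a$, we have $\Phi(Fu,v,w)=-\psi^bC(e_b,u\,|\,v,w)$. The first relation now follows from (\ref{jac}). We can also write (\ref{jac}) as
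$$\Gamma_u\Gamma_v+\Gamma_v\Gamma_u\sim-\Phi(u,v,e_a)\Gamma_{e^a}.$$
Multiply on the right by $\Gamma_w$, take the trace and use (\ref{kill}):
$$\tr(\Gamma_u\Gamma_v\Gamma_w)+\tr(\Gamma_v\Gamma_u\Gamma_w)\sim-2\Phi(u,v,Bw).$$
The trace of a product of three matrices of 1-forms is cyclically invariant, so the left hand side is totally symmetric. This gives the second relation. The third is the same statement, because $B^\dagger=B$, and the fourth follows from $F=\psi^b\Gamma_{e_b}$.
\end{proof}

\section{Necklaces and the powers of $c_2$}
Let $\Lambda=\frac12\iota_{e^a}\iota_{e_a}$ be contraction with the Poisson bivector. It commutes with $\bar\partial$, and so maps $H^{i,j}$ to $H^{i-2,j}$. Checking on monomials in a symplectic basis, we find for any $(2j,0)$-form $\xi$ that
\begin{equation}
\xi\,\frac{\sigma^{k-j}}{(k-j)!}=\frac{\Lambda^j\xi}{j!}\,\frac{\sigma^k}{k!}.
\label{wedge}
\end{equation}
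For $\gamma\in\bigoplus_jH^{2j,2j}$, let $\langle\gamma\rangle$ be the component of $e^\Lambda\gamma$ in $H^{0,*}$.

From (\ref{kill}) we obtain $\tr F^2=2\psi^a\psi^b\sigma(Be_a,e_b)$. Since $\tr F^2$ represents $-2c_2$, the form $\sigma_B=\frac12\psi^a\psi^b\sigma(Be_a,e_b)$ represents $-c_2/2$. Thus the class of $B$ is just $-c_2/2$, regarded as an element of $H^2(\Lambda^2T^*)\subset H^2(\End T)$. The Pfaffian identity $(\sigma-t\sigma_B)^k=\det(1-tB)^{1/2}\sigma^k$, together with (\ref{wedge}), gives
\begin{equation}
\langle e^{tc_2/2}\rangle=\exp\Big(-\frac12\sum_{j\ge1}\frac{t^j}{j}\tr B^j\Big).
\label{pf}
\end{equation}

Suppose that $M$ is compact. For a partition $\lambda$ of $k$ we define the {\it necklace number}
$$N_\lambda(M)=\int_M\frac{\sigma^k}{k!}\prod_i\tr B^{\lambda_i}.$$
It is unchanged by rescaling $\sigma$. Up to a universal nonzero factor it is the Rozansky--Witten invariant of $\Theta_{\lambda_1}\Theta_{\lambda_2}\cdots$, where $\Theta_j$ is a cycle of $j$ bubbles. We write $N_k$ when $\lambda$ has a single part.

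If $M$ is also irreducible, then $H^{0,*}=\C[\bar\sigma]/(\bar\sigma^{k+1})$ (see \cite{Bea}), and we may regard $\langle\gamma\rangle$ as a polynomial $\langle\gamma\rangle(\bar\sigma)$. Now $\vol M=\int_M(\sigma\bar\sigma)^k/k!^2$, and a class $\gamma_j$ of type $(2j,2j)$ pairs only with the middle term of $(\sigma+\bar\sigma)^{2k-2j}$. So (\ref{wedge}) gives
\begin{equation}
\int_M\gamma_j\,\frac{\omega^{2k-2j}}{(2k-2j)!}=\frac{k!\,\vol M}{(k-j)!}\,[t^j]\langle\gamma_j\rangle(t).
\label{fuj0}
\end{equation}
Comparing (\ref{pf}) and (\ref{fuj0}) with the definition (\ref{rj}), we find
\begin{equation}
\tr B^j\sim-24\,r_j\,\bar\sigma^j.
\label{trB}
\end{equation}

Let $Q$ be the Beauville--Bogomolov form. If $\gamma_j$ is a characteristic class of degree $4j$, then $\int_M\gamma_j\alpha^{2k-2j}$ is a constant multiple of $Q(\alpha)^{k-j}$ for $\alpha\in H^2(M,\C)$ \cite[Corollary 23.17]{GHJ}. For any characteristic class $\gamma$ we therefore have
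\begin{equation}
\int_M\gamma\,e^\alpha=k!\,\vol M\;[t^k]\Big(e^{tQ(\alpha)/Q(\omega)}\langle\gamma\rangle(t)\Big).
\label{fuj}
\end{equation}

\section{Two-loop graphs}
We return to an arbitrary hyperk\"ahler manifold and compute the effect of $\Lambda$ on a multiplicative class. The answer involves the theta graph with legs and bubbles on its three edges. Define a linear map $\Theta$ from power series in $x,y,z,s$ to Dolbeault cohomology by taking the class of
$$\Theta[x^iy^jz^ls^m]=\Phi(B^mF^ie_a,F^je_b,F^le_c)\,\Phi(e^a,e^b,e^c).$$
Only finitely many monomials contribute, since $F$ and $B$ have positive form degree. By Proposition \ref{slide}, the bubbles may be put anywhere on any of the edges. Hence $\Theta$ is invariant under permutations of $x,y,z$. By the same proposition it vanishes on multiples of $x+y+z$, so we may restrict its argument to the plane $x+y+z=0$.

Let $X,Y$ be endomorphisms whose coefficients are forms of even degree. Using (\ref{rules}),
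\begin{align}
\tr(X\Gamma_{e^a}Y\Gamma_{e_a})&=\Phi(e^a,Ye_c,e^b)\,\Phi(e_a,Xe_b,e^c)\nonumber\\
&=\Phi(e_a,Xe_b,Y^\dagger e_c)\,\Phi(e^a,e^b,e^c).\label{XY}
\end{align}
In the second line, the sign from interchanging the two 1-forms cancels the sign from interchanging $e_c$ and $e^c$. The case $Y=1$ shows that
\begin{equation}
\Theta[h(x,s)]=2\tr\big(B\,h(F,B)\big).
\label{oneedge}
\end{equation}

\begin{prp}\label{twoloop}
Let $g(x,s)$ be a power series which is even in $x$ and has no constant term. Put $U=\exp(-\frac12\tr g(F,B))$ and $\zeta(x)=1/x+\partial g/\partial x$. Then, in Dolbeault cohomology,
$$\Lambda U=\frac1{12}\,U\;\Theta\big[\zeta(x)\zeta(y)+\zeta(y)\zeta(z)+\zeta(z)\zeta(x)\big],$$
where the expression in brackets is a power series on the plane $x+y+z=0$.
\end{prp}
\begin{proof}
Write $G=\tr g(F,B)$, with the powers of $B$ placed on the left, and $\phi=\partial g/\partial x$. Since $G$ has even degree,
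$$\Lambda U=U\Big(-\frac12\Lambda G+\frac18(\iota_{e^a}G)(\iota_{e_a}G)\Big).$$
We have $\iota_uB=0$ and $BF\sim FB$, so
$$\iota_uG\sim\tr\big(\phi(F,B)\Gamma_u\big)=\Phi(u,\phi e_b,e^b),$$
where $\phi e_b$ means $\phi(F,B)e_b$.

Consider first $\Lambda G$. Since $\iota_v\Gamma_u=0$, a monomial $s^mx^n$ of $\phi$ contributes to $2\Lambda G$ the sum
$$\sum_{i+j=n-1}\tr(B^mF^i\Gamma_{e^a}F^j\Gamma_{e_a}).$$
By (\ref{XY}) its class is $\sum\Theta[s^mx^i(-y)^j]$. As $n$ is odd, this gives
$$2\Lambda G\sim\Theta\Big[\frac{\phi(x)+\phi(y)}{x+y}\Big].$$

For the other term we use (\ref{jac}):
\begin{align*}
(\iota_{e^a}G)(\iota_{e_a}G)&\sim-C(\phi e_b,e^b\,|\,\phi e_c,e^c)\\
&\sim C(\phi e_b,\phi e_c\,|\,e^b,e^c)+C(\phi e_b,e^c\,|\,e^b,\phi e_c).
\end{align*}
Now $\phi(F,B)^\dagger\sim-\phi(F,B)$, so $\phi e_c\otimes e^c\sim e^c\otimes\phi e_c$ by (\ref{rules}). Each of the last two terms therefore has class $\Theta[\phi(x)\phi(y)]$. Altogether
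$$\Lambda U=\frac14\,U\;\Theta\Big[\phi(x)\phi(y)+\frac{\phi(x)+\phi(y)}{z}\Big].$$
Average over the cyclic permutations of $x,y,z$. The result follows, since $1/xy+1/yz+1/zx=0$ on the plane.
\end{proof}

\section{The heat equation}
By (\ref{oneedge}), the right hand side of Proposition \ref{twoloop} is again an expression in traces of $F$ and $B$ whenever the bracket has the form $h(x)+h(y)+h(z)$. Theta functions have exactly this property. Let $\eta=q^{1/24}\prod_{m\ge1}(1-q^m)$, so that $D\log\eta=E_2/24$, and let
\begin{align*}
\vartheta(x;q)&=\sum_{m\in\Z}(-1)^mq^{(m+1/2)^2/2}e^{(m+1/2)x}\\
&=2q^{1/8}\sinh(x/2)\prod_{m\ge1}(1-q^m)(1-q^me^x)(1-q^me^{-x}).
\end{align*}
The logarithmic derivative $\zeta=\vartheta'/\vartheta$ in $x$ is equal to $\zeta_0+E_2x/12$, where $\zeta_0$ is the Weierstrass zeta function of the lattice generated by $2\pi i$ and $\log q$. For $x+y+z=0$, the classical identity of Frobenius and Stickelberger \cite[Chapter XX]{WW} states that
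$$\big(\zeta_0(x)+\zeta_0(y)+\zeta_0(z)\big)^2+\zeta_0'(x)+\zeta_0'(y)+\zeta_0'(z)=0.$$
With $\zeta$ in place of $\zeta_0$, the right hand side becomes $E_2/4=6D\log\eta$. The series for $\vartheta$ shows that $\vartheta''=2D\vartheta$, that is, $\zeta^2+\zeta'=2D\log\vartheta$. Subtracting, we get
\begin{equation}
\zeta(x)\zeta(y)+\zeta(y)\zeta(z)+\zeta(z)\zeta(x)=-L(x;q)-L(y;q)-L(z;q),
\label{FS}
\end{equation}
where $L=D\log(\vartheta/\eta)$ is a power series in $x$ and $q$. This is an identity of formal series in $q$, so it remains true when $q$ is replaced by $qe^{ts}$.

We apply Proposition \ref{twoloop}, with coefficients in $\C[t][[q]]$, to
\begin{align*}
g_t(x,s)&=\log\frac{\vartheta(x;qe^{ts})}{x\,\eta(qe^{ts})\,\eta(q)^2}\\
&=\frac{ts}{12}+\log\frac{\sinh x/2}{x/2}+\sum_{m\ge1}\log\frac{(1-q^me^{mts+x})(1-q^me^{mts-x})}{(1-q^m)^2}.
\end{align*}
Let $U_t=\exp(-\frac12\tr g_t(F,B))$. Then $U_0=\sqrt W$, and $\partial g_t/\partial t=s\,L(x;qe^{ts})$. Using (\ref{FS}) and then (\ref{oneedge}),
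$$\Lambda U_t=-\frac14\,U_t\,\Theta\big[L(x;qe^{ts})\big]=-\frac12\,U_t\tr\big(B\,L(F;qe^{tB})\big)=\frac{\partial U_t}{\partial t}.$$
Each coefficient of $q$ in $U_t$ is a polynomial in $t$, so $U_t=e^{t\Lambda}U_0$. Writing $\det$ for $\exp\tr\log$, we have proved:

\begin{thm}\label{heat}
In the Dolbeault cohomology of any hyperk\"ahler manifold,
$$e^{t\Lambda}\sqrt W=\det\left(\frac{F\,\eta(qe^{tB})\,\eta(q)^2}{\vartheta(F;qe^{tB})}\right)^{1/2}.$$
\end{thm}

To take the component in $H^{0,*}$ we put $F=0$. Since $\vartheta'(0)=\eta^3$, the result at $t=1$ is
$$\langle\sqrt W\rangle=\det\frac{\eta(q)}{\eta(qe^B)}=\exp\Big(-\frac1{24}\sum_{j\ge1}\frac{\tr B^j}{j!}\,D^{j-1}E_2\Big).$$
We now integrate, using (\ref{wedge}) in general and (\ref{trB}) and (\ref{fuj}) in the irreducible case. This gives our main result, of which (\ref{main}) is the case $\alpha=0$.

\begin{thm}\label{formula}
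For any compact hyperk\"ahler manifold $M^{4k}$,
$$\sqrt W\,[M]=\int_M\frac{\sigma^k}{k!}\,\det\frac{\eta(q)}{\eta(qe^B)}.$$
In particular, each coefficient of $\sqrt W\,[M]$ is a universal linear combination of necklace numbers. If $M$ is irreducible, then for every $\alpha\in H^2(M,\C)$,
$$\int_M\sqrt W\,e^\alpha=k!\,\vol M\;[t^k]\exp\Big(\frac{Q(\alpha)}{Q(\omega)}\,t+\sum_{j=1}^kr_j\,D^{j-1}E_2\,\frac{t^j}{j!}\Big).$$
\end{thm}

\begin{rmk}
\item
\noindent 1. We have $\sqrt W=\sqrt{\hat A}\,\big(1+q(\ch T-2k)+\dots\big)$. Put $\beta_0=2k$ and $\beta_j=-24r_j$, so that $N_k(M)=k!\,\beta_k\vol M$. With a formal variable $u$, the first two coefficients of the theorem combine to give
\begin{multline}
\int_M\sqrt{\hat A}\,e^\alpha(1+u\ch T)\\=k!\,\vol M\;[t^k]\;e^{(Q(\alpha)/Q(\omega)+r_1)t}\Big(1+u\sum_{j=0}^k\beta_j\frac{t^j}{j!}\Big).
\label{first}
\end{multline}
\item
\noindent 2. For a K3 surface $S$ we get $\sqrt W\,[S]=E_2$. The Hilbert scheme $S^{[2]}$ has $c_2^2=828$ and $c_4=324$, from which
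$$\sqrt W\,[S^{[2]}]=\frac{23E_2^2+2E_4}{32}=\frac{25}{32}E_2^2-\frac34DE_2.$$
So (\ref{main}) gives $r_1^2\vol M=25/32$ and $r_2\vol M=-3/4$. This agrees with (\ref{rj}), which requires $(72r_1^2+6r_2)\vol M=828/16$.
\end{rmk}

\section{Hilbert schemes and Kummer varieties}
For the converse we need the number $N_k$ for the Hilbert scheme $S^{[k]}$ and for the generalized Kummer variety $K_k$ of the same dimension \cite{Bea}. Rozansky--Witten invariants of these manifolds were calculated for $k\le4$ in \cite{S1} and studied in general in \cite{N2}. We shall read off $N_k$ from (\ref{first}), evaluating the left hand side by localization as in \cite{EGL,GM}.

Let $\Sigma$ be a smooth projective surface and ${\cal L}$ a line bundle on it, with $c_1({\cal L})=\ell$. On $\Sigma^{[n]}$ put $\delta=c_1({\cal O}^{[n]})$ and $\ell_n=c_1({\cal L}^{[n]})-\delta$. Working modulo $u^2$, let
$$Z_\Sigma=\sum_{n\ge0}z^n\int_{\Sigma^{[n]}}\sqrt{\hat A}\;e^{\ell_n+\delta/2}\,(1+u\ch T).$$
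Let $Z(z;\epsilon_1,\epsilon_2)$ be the same series for $\C^2$, with $\ell=0$, defined by localization with torus weights $\epsilon_1,\epsilon_2$. The integrand is multiplicative. So for a toric surface the equivariant version of $Z_\Sigma$ is the product of $Z(ze^{\ell(p)};\epsilon_1(p),\epsilon_2(p))$ over the fixed points $p$.

Let $h_n$ be the coefficient of $z^n$ in $\log Z$. Taking ${\cal O}(2a_1,2a_2)$ on ${\bf P}^1\times{\bf P}^1$, we see that
$$\sum_{\pm,\pm}e^{n(\pm a_1\epsilon_1\pm a_2\epsilon_2)}h_n(\pm\epsilon_1,\pm\epsilon_2)$$
is a power series in $\epsilon_1,\epsilon_2$ for all integers $a_1,a_2$. The coefficients of $1,a_1,a_2$ and $a_1a_2$ show that $\epsilon_1\epsilon_2h_n$ is a power series. Hence $\epsilon_1\epsilon_2\log Z$ is a power series $H(z,c_1,c_2)$ in $z$, $c_1=\epsilon_1+\epsilon_2$ and $c_2=\epsilon_1\epsilon_2$, and for toric surfaces
\begin{equation}
Z_\Sigma=\exp\int_\Sigma H\big(ze^\ell,c_1(\Sigma),c_2(\Sigma)\big).
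\label{global}
\end{equation}
By \cite[Theorem 4.1]{EGL}, each coefficient of $Z_\Sigma$ is a universal polynomial in the numbers $\ell^2,\ell c_1,c_1^2,c_2$. Disjoint unions of toric surfaces give a Zariski dense set of values of these, so (\ref{global}) holds for every $\Sigma$.

We only need $c_1=0$, so take $\epsilon_1=-\epsilon_2=\epsilon$. The fixed points in the Hilbert schemes of $\C^2$ correspond to partitions $\lambda$. The tangent weights are $\pm h\epsilon$ and the weights of ${\cal O}^{[n]}$ are $c\epsilon$, where $h$ and $c$ run over the hook lengths and contents of $\lambda$. Put $v_m=2\sinh(m\epsilon/2)$ and $v=v_1$. The usual formula for the character $T_\lambda$ of the tangent space becomes
$$1+v^2T_\lambda=\Big(1+v^2\sum e^{c\epsilon}\Big)\Big(1+v^2\sum e^{-c\epsilon}\Big).$$

We use three standard facts about the Schur functions $s_\lambda$, as polynomials in the power sums $P_m$. The first two are in \cite[Chapter I]{Mac2}:
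$$\sum_\lambda\frac{w^{|\lambda|}s_\lambda}{\prod h}=e^{wP_1},\qquad s_\lambda\big|_{P_m=1/v_m}=\frac{e^{\epsilon\sum c/2}}{\prod v_h}.$$
The third is that $s_\lambda$ is an eigenvector, with eigenvalue $1+v^2\sum e^{\pm c\epsilon}$, of the operator
$${\cal D}_\pm f=[y^0]\;\exp\Big(\pm\sum_m\frac{v_mP_m}{m}y^m\Big)\,f(P_m\pm v_my^{-m}).$$
This is the Schur function case of Macdonald's operator, in the form given in \cite{GHT}.

With $w=-z/\epsilon$, it follows that $Z$ is the value at $P_m=1/v_m$ of
$$\Big(1+\frac{u}{v^2}({\cal D}_-{\cal D}_+-1)\Big)e^{wP_1}.$$
At this point the exponential factor in ${\cal D}_\pm$ is $(1-y)^{\mp1}$. In particular ${\cal D}_-f$ takes the value of $f+v\,\partial f/\partial P_1$, and so ${\cal D}_-{\cal D}_+e^{wP_1}$ takes the value
$$e^{w/v}\,[y^0]\,\frac{(1+wv+v^2y)e^{wv/y}}{1-y}=e^{w/v}\big((1+wv)e^{wv}+v^2(e^{wv}-1)\big).$$
Using $v=\epsilon+\epsilon^3/24+\dots$, we get
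\begin{align*}
\log Z&=\frac wv+u\Big(\frac{(1+wv)e^{wv}-1}{v^2}+e^{wv}-1\Big)\\
&=-\frac{z+u\big(1-(1-z)e^{-z}\big)}{\epsilon^2}+\frac{z+u\big((22+z^2)e^{-z}-22\big)}{24}+O(\epsilon^2).
\end{align*}
Put $a=\frac12\int_\Sigma\ell^2$ and $f(z)=2-4z+z^2$, so that
$$\Big(z\frac d{dz}\Big)^2\big(1-(1-z)e^{-z}\big)=zfe^{-z},\qquad fe^{-z}=\sum_{j\ge0}(j+1)(j+2)\frac{(-z)^j}{j!}.$$
For a surface with $c_1=0$ and Euler number $\chi$, formula (\ref{global}) now reads
\begin{equation}
Z_\Sigma=e^{(a+\chi/24)z}\Big(1+u\,azfe^{-z}+u\,\frac{\chi}{24}\big((22+z^2)e^{-z}-22\big)\Big).
\label{ZS}
\end{equation}

On both $S^{[k]}$ and $K_k$ the classes $\ell_n$ and $\delta$ are orthogonal for $Q$, and $Q(\ell_n)=2a$ in the normalization of \cite{Bea}. Scale the metric so that $Q(\omega)=2$. Since $a$ takes infinitely many values, we may compare (\ref{first}) and (\ref{ZS}) as polynomials in $a$.

For a K3 surface $\chi=24$. Using $[z^k]\,az\,e^{az}f=[z^k]\,e^{az}(kf-zf')$, we can write the coefficient of $z^k$ in (\ref{ZS}) as
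$$[z^k]\;e^{(a+1)z}\Big(1+u\big((k-1)fe^{-z}+24e^{-z}-22\big)\Big).$$
Thus $k!\vol M=1$ and $\beta_j=(-1)^j\big((k-1)(j+1)(j+2)+24\big)$ for $1\le j\le k$.

For an abelian surface $A$ we have $\chi=0$. With $n=k+1$, there is an unramified covering $A\times K_k\to A^{[n]}$ of degree $n^4$. It pulls $T$ back to ${\cal O}^2\oplus T_{K_k}$, the class $\ell_n$ to $n\ell+\ell_n|_{K_k}$, and $\delta$ to $\delta|_{K_k}$. Integration over $A$ contributes a factor $n^2a$, so
$$\int_{K_k}\sqrt{\hat A}\;e^{\ell_n+\delta/2}(1+2u+u\ch T)=\frac{n^2}{a}[z^n]Z_A=n\,[z^k]\,e^{az}(1+u\,nfe^{-z}).$$
Thus $k!\vol M=k+1$ and $\beta_j=(-1)^j(k+1)(j+1)(j+2)$ for $1\le j\le k$. Taking $j=k$ in both cases, we obtain:

\begin{prp}\label{values}
For $k\ge1$ and $k\ge2$ respectively,
\begin{align*}
N_k(S^{[k]})&=(-1)^k\big((k-1)(k+1)(k+2)+24\big),\\
N_k(K_k)&=(-1)^k(k+1)^3(k+2).
\end{align*}
\end{prp}

For $k\le4$ these agree with the table in \cite{S2}, whose normalization is $b_{\Theta_k}=-2^kN_k$.

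\section{A converse}
Call a characteristic number in dimension $4k$ {\it of necklace type} if there is a fixed linear combination of the $N_\lambda$ with which it agrees on all compact hyperk\"ahler $4k$-manifolds, reducible ones included.

\begin{thm}\label{converse}
A characteristic number is of necklace type if and only if it is a linear combination of the coefficients of $\sqrt W$. In dimension $4k$ these numbers form a space of dimension $d_k$. A complex-valued multiplicative sequence is of necklace type in every dimension if and only if it is obtained from $\sqrt W$ by giving numerical values to $E_2,E_4,E_6$.
\end{thm}
\begin{proof}
The ``if'' statements follow from Theorem \ref{formula}. For the rest, let ${\cal R}$ be the polynomial ring over $\C$ on the symbols $S^{[j]}$ for $j\ge1$ and $K_j$ for $j\ge4$, each of degree $j$. Its monomials represent products of manifolds. Let ${\cal R}_0$ be the subring generated by the $S^{[j]}$. Taking variables $a_j,b_j$ of degree $j$, define
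$${\cal C}(M)=\int_M\exp\Big(\sum_ja_j\ch_{2j}\Big),\qquad {\cal N}(M)=\int_Me^\sigma\exp\Big(\sum_jb_j\tr B^j\Big).$$
The classes $\ch_{2j}$, $\sigma$ and $\tr B^j$ are additive on products, so these are graded ring homomorphisms ${\cal C}:{\cal R}\to\C[a_1,a_2,\dots]$ and ${\cal N}:{\cal R}\to\C[b_1,b_2,\dots]$. A characteristic number in dimension $4k$ is a linear function $\pi$ on the degree $k$ part of $\C[a_1,a_2,\dots]$, applied to ${\cal C}(M)$.

Oberdieck, Song and Voisin \cite{OSV} proved that
$$\ch_{2j}[K_j]=(2j-1)\ch_{2j}[S^{[j]}]=(-1)^j\frac{(2j+2)!}{j!^4}.$$
The coefficient of $a_j$ in ${\cal C}(S^{[j]})$ is therefore nonzero. By Proposition \ref{values}, so is the coefficient of $b_j$ in ${\cal N}(S^{[j]})$. Hence both homomorphisms restrict to isomorphisms on ${\cal R}_0$.

For $j\ge4$ choose $f_j\in{\cal R}_0$ with ${\cal N}(f_j)={\cal N}(K_j)$, and put $y_j={\cal C}(K_j-f_j)$. The coefficient of $S^{[j]}$ in $f_j$ is $N_j(K_j)/N_j(S^{[j]})$. So the coefficient of $a_j$ in $y_j$ is $\ch_{2j}[S^{[j]}]$ multiplied by
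$$2j-1-\frac{N_j(K_j)}{N_j(S^{[j]})}=\frac{(j-1)(j-2)(j-3)(j+4)}{(j-1)(j+1)(j+2)+24}\neq0.$$
It follows that the quotient of $\C[a_1,a_2,\dots]$ by the ideal $Y=(y_4,y_5,\dots)$ is generated by $a_1,a_2,a_3$. Moreover a number $\pi$ of necklace type vanishes on $Y$, because $Y\subset{\cal C}(\ker{\cal N})$.

On the other hand, the expansion of the Witten class in Eisenstein series \cite{Z} gives
$$\sqrt W=\exp\Big(-\sum_{j\ge1}\frac{{\sf B}_{2j}}{4j}\,E_{2j}\ch_{2j}\Big),$$
where the ${\sf B}_{2j}$ are Bernoulli numbers. Thus $\sqrt W\,[M]$ is the image of ${\cal C}(M)$ under the homomorphism $\rho:\C[a_1,a_2,\dots]\to\C[E_2,E_4,E_6]$ which sends $a_j$ to $-{\sf B}_{2j}E_{2j}/4j$. By Theorem \ref{formula}, $\rho$ vanishes on $Y$. It is an isomorphism on $\C[a_1,a_2,a_3]$, since $E_2,E_4,E_6$ are algebraically independent. Hence $\ker\rho=Y$.

A number of necklace type is consequently a linear function of the quasimodular form $\sqrt W\,[M]$ of weight $2k$, and so a combination of its coefficients. The dimension of the space of such forms is the number of partitions of $k$ into parts of size at most three, which is $d_k$. Finally, a multiplicative sequence is a ring homomorphism $\C[a_1,a_2,\dots]\to\C$. If it is of necklace type in every dimension, then it vanishes on $Y$ and factors through $\rho$.
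\end{proof}

\section{Relations between Chern numbers}
Let $M$ be compact and irreducible. Then $r_1>0$, and we may scale the metric so that $r_1=1$. The volume is then $\sqrt{\hat A}\,[M]$, and (\ref{main}) becomes
\begin{equation}
\frac{\sqrt W\,[M]}{\sqrt{\hat A}\,[M]}=k!\,[t^k]\exp\Big(E_2t+\sum_{j=2}^kr_j\,D^{j-1}E_2\,\frac{t^j}{j!}\Big).
\label{cone}
\end{equation}
The left hand side is determined by Chern numbers and lies in an affine space of dimension $d_k-1$. The right hand side has only $k-1$ parameters. So (\ref{cone}) confines the Chern numbers of $M$ to an explicitly parametrized cone of codimension at least $d_k-k$. This is the integer nearest to $(k-3)^2/12$, and is positive for all $k\ge6$.

To write out the case $k=6$, use the generators $x=E_2$, $y=DE_2$, $z=D^2E_2$ of the ring of quasimodular forms. Define ratios of Chern numbers $C_1,\dots,C_6$ by
$$\frac{\sqrt W\,[M]}{\sqrt{\hat A}\,[M]}=x^6+C_1x^4y+C_2x^3z+C_3x^2y^2+C_4xyz+C_5y^3+C_6z^2.$$
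Chazy's equation $Dz=xz-\frac32y^2$ gives
$$D^2z=x^2z-\tfrac32xy^2-2yz,\qquad D^3z=x^3z-\tfrac32x^2y^2-3xyz+\tfrac32y^3-2z^2.$$
Substituting in (\ref{cone}), we find
\begin{align*}
C_1&=15r_2,&C_4&=60r_2r_3+15r_2r_4-12r_5-3r_6,\\
C_2&=20r_3+15r_4+6r_5+r_6,&C_5&=15r_2^3-\tfrac{45}2r_2r_4+\tfrac32r_6,\\
C_3&=45r_2^2-\tfrac32(15r_4+6r_5+r_6),&C_6&=10r_3^2-2r_6.
\end{align*}
The first three equations give $r_2=C_1/15$ and $r_3=(3C_2+2C_3)/60-C_1^2/150$. With these values, eliminating $r_4,r_5,r_6$ shows that every irreducible compact hyperk\"ahler manifold of real dimension 24 satisfies
$$r_2\Big(C_2+\frac{C_4}2+\frac{C_5}3\Big)+\frac{2C_5}3+\frac{C_6}2=5r_3^2+20r_2r_3+30r_2^2r_3+10r_2^3+5r_2^4.$$
Irreducibility is needed here. For the product $S^{[2]}\times S^4$ we have $C_1=-24/25$ and $C_2=\dots=C_6=0$, and the relation fails.

\end{document}
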